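# Cut Elimination for Temporal Prophecy by Unrolling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal prophecy refines a liveness-to-safety transformation for infinite-state systems. Padon et al. proved that the properties it can establish are closed under first-order reasoning, which gives a cut elimination theorem. We give a simpler proof of this result. Once unrolled, the safety check for a property says that certain first-order sentences entail it. These sentences do not depend on the property, and adding prophecy only adds sentences. Closure is then the transitivity of first-order entailment.

## 1. Introduction

A finite-state system satisfies a liveness property when it has no lasso-shaped counterexample, and the absence of lassos is a safety property [2]. For infinite-state systems, one can instead exclude *abstract lassos*, whose repeating states need only agree on a finite set of elements [6]. This is sound but imprecise. Padon, Hoenicke, McMillan, Podelski, Sagiv and Shoham [7] improve the precision with *temporal prophecy*: extra relations that predict the truth of temporal formulas, and extra constants that witness them.

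Their main theorem [7, Thm. 3] says that a first-order consequence of provable properties is again provable. Their proof merges the prophecy used for the premises and assumes an abstract lasso for the conclusion. It selects a premise that fails in the first state, and restricts every state to that premise's vocabulary. It then compares the two resulting abstractions, to show that repetition and fairness survive the restriction.

We keep the merging step and replace the rest. As in bounded model checking [3], we fix the positions $u$ of a lasso and unroll the system. For a choice of prophecy $P$, this gives a set of sentences $\Gamma_u(P)$. The safety check for $\varphi$ succeeds exactly when every $\Gamma_u(P)$ entails the first-order representation $\mathrm{FO}[\varphi]$ at time $0$. If $P$ merges the prophecies $P_m$ of the premises $\varphi_m$, the proof for a conclusion $\psi$ is

$$\Gamma_u(P)\ \supseteq\ \bigcup_m\Gamma_u(P_m)\ \models\ \bigwedge_m \mathrm{FO}[\varphi_m]^0\ \models\ \mathrm{FO}[\psi]^0 .$$

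The argument in [7] is already short, so the gain is in structure more than in length. No lasso is converted into another, no two abstractions are compared, and there is no choice of a failing premise. The only lemma concerns a single system and transcribes the definition of a lasso.

The contributions are:

1. A characterization of the safety check as first-order entailment from sentences independent of the goal (Lemma 1).
2. A proof of the closure theorem, in its full generality, from this characterization alone (Theorem 2).
3. An example with three symbols, which shows that prophecy adds precision and that cut fails without it.

No result of [6] or [7] is assumed.

## 2. Illustrative Example

Consider a cursor $c$ moving over a domain with two fixed subsets $p$ and $q$. It starts outside $p$ and always moves to an element of $p$. If it is already in $p$, it must move to an element that is also in $q$. After two steps it is in $q$, so the system satisfies

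$$\psi=\Diamond q(c).$$

Without prophecy, the transformation cannot prove $\psi$. The abstraction may be fixed in the initial state, when only the cursor's first position is known. The next two positions are then invisible, and the step between them looks like a loop.

Prophecy for $\varphi=\Diamond p(c)$ delays the abstraction until the cursor has entered $p$, which makes the second step visible. The properties $\varphi\to\psi$ and $\neg\varphi\to\psi$ contain $\varphi$, so they receive this prophecy automatically, and both are provable. The closure theorem says that the same prophecy can be carried over to $\psi$. The details are in §4.4.

## 3. Preliminaries

The definitions in §3, §4.1 and §4.2 are those of [7].

### 3.1 Transition Systems

A *transition system* is a triple $T=(\Sigma,\iota,\tau)$. Here $\Sigma$ is a finite vocabulary of relation and constant symbols, $\iota$ is a sentence over $\Sigma$, and $\tau$ is a sentence over $\Sigma$ and a primed copy $\Sigma'$. A *state* is a $\Sigma$-structure. A *trace* is a finite or infinite sequence of states on one nonempty domain, whose first state satisfies $\iota$ and whose consecutive pairs satisfy $\tau$.

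Let $D$ be a subset of the domain. The *projection* $s|_D$ restricts each relation of $s$ to tuples over $D$. It keeps the value of a constant if that value is in $D$, and leaves the constant undefined otherwise.

### 3.2 First-Order Linear Temporal Logic

FO-LTL formulas are built from atoms by $\neg$, $\vee$, $\exists$ and $\Box$. The other connectives are abbreviations, with $\Diamond\chi=\neg\Box\neg\chi$. Formulas are evaluated on infinite sequences of states. Atoms refer to the first state, quantifiers range over the common domain, and $\Box\chi$ holds if $\chi$ holds on every suffix.

We write $T\models\varphi$ if all infinite traces of $T$ satisfy the closed formula $\varphi$. The set of subformulas of $\varphi$ is $\mathrm{sub}(\varphi)$.

### 3.3 Tableau Formulas

For each formula $\Box\chi$ with free variables $\bar x$, fix a fresh relation symbol $r_{\Box\chi}$ of arity $|\bar x|$. The *first-order representation* $\mathrm{FO}[\eta]$ of a formula $\eta$ replaces each outermost subformula $\Box\chi$ by $r_{\Box\chi}(\bar x)$. Define

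$$\mathrm{step}_\chi=\forall\bar x.\ \bigl(r_{\Box\chi}(\bar x)\leftrightarrow(\mathrm{FO}[\chi]\wedge r'_{\Box\chi}(\bar x))\bigr),
\qquad
\mathrm{fair}_\chi(\bar x)=r_{\Box\chi}(\bar x)\vee\neg\mathrm{FO}[\chi].$$

## 4. Liveness-to-Safety with Temporal Prophecy

We recall the safety property and the system it is applied to, and then express the safety check as an entailment.

### 4.1 Safety Property: No Abstract Lassos

Let $A$ be a finite set of FO-LTL formulas closed under subformulas. Consider a trace $s_0,s_1,\dots$ over a vocabulary that contains $\Sigma$ and the symbols $r_{\Box\chi}$ for $\Box\chi\in A$.

**Definition 1 (Footprint and fair segment).** The *footprint* $f_a$ is the set of values that the constants take in $s_0,\dots,s_a$. A segment $[a,b]$ is *fair* if, for each $\Box\chi(\bar x)\in A$ and each $|\bar x|$-tuple $\bar d$ over $f_a$, some $s_t$ with $a\le t\le b$ satisfies $\mathrm{fair}_\chi(\bar d)$.

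**Definition 2 (Abstract lasso).** A *shape* is a triple $u=(i,j,k)$ of integers with $0\le i\le j<k$. An *abstract lasso* of shape $u$ is a trace $s_0,\dots,s_k$ in which $[0,i]$ and $[j,k]$ are fair and $s_j|_{f_i}=s_k|_{f_i}$.

In [7] a lasso may continue past $s_k$. This does not affect whether one exists.

### 4.2 Adding Prophecy to the System

A *prophecy* is a pair $P=(A,B)$, with $A$ as above and $B\subseteq A$. For each formula $\beta(\bar x)$, fix a tuple $\bar c_\beta$ of fresh *witness constants*. The vocabulary $\Sigma_P$ adds to $\Sigma$ the symbols $r_{\Box\chi}$ for $\Box\chi\in A$ and the constants $\bar c_\beta$ for $\beta\in B$. The initial and transition constraints are

$$I_P=\{\iota\}\cup\{(\exists\bar x.\,\mathrm{FO}[\beta])\to\mathrm{FO}[\beta](\bar c_\beta):\beta\in B\},$$

$$R_P=\{\tau\}\cup\{\mathrm{step}_\chi:\Box\chi\in A\}\cup\{\bar c_\beta'=\bar c_\beta:\beta\in B\}.$$

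For a closed formula $\varphi$ with $\neg\varphi\in A$, the augmented system is

$$T_W(\varphi,P)=\Bigl(\Sigma_P,\ \neg\mathrm{FO}[\varphi]\wedge\bigwedge I_P,\ \bigwedge R_P\Bigr).$$

We say that $P$ *proves* $\varphi$ if $\neg\varphi\in A$ and $T_W(\varphi,P)$ has no abstract lasso. We write $T\vdash\varphi$ if some prophecy proves $\varphi$.

The closure proof does not use soundness. We include it for completeness, by the pigeonhole argument of [6, 7].

**Theorem 1 (Soundness).** *If $T\vdash\varphi$, then $T\models\varphi$.*

*Proof.* Let an infinite trace of $T$ violate $\varphi$, and let $P=(A,B)$ be any prophecy with $\neg\varphi\in A$. At each time $t$, interpret $r_{\Box\chi}$ as the set of tuples for which $\Box\chi$ holds from time $t$. By induction on $\eta\in A$, the formulas $\mathrm{FO}[\eta]$ and $\eta$ then agree at all times and on all tuples. Give each $\bar c_\beta$ a fixed value, chosen to satisfy $\mathrm{FO}[\beta]$ at time $0$ if possible. The result is a trace of $T_W(\varphi,P)$.

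For any $a$ and $\bar d$, either $\Box\chi(\bar d)$ holds at $a$ or $\chi(\bar d)$ fails at some $t\ge a$. In both cases $\mathrm{fair}_\chi(\bar d)$ holds at some $t\ge a$. Since $A$ and $f_a$ are finite, $[a,b]$ is fair for all large $b$.

Choose $i$ with $[0,i]$ fair. There are finitely many projections to $f_i$, so one occurs infinitely often. Take an occurrence $j\ge i$, and a later occurrence $k$ with $[j,k]$ fair. This is an abstract lasso, so $P$ does not prove $\varphi$. ∎

### 4.3 Unrolling the Safety Property

For each symbol $\ell$ and time $t$, let $\ell^t$ be a fresh copy of $\ell$. The formula $\theta^t$ is obtained from $\theta$ by replacing each unprimed symbol $\ell$ by $\ell^t$ and each primed symbol $\ell'$ by $\ell^{t+1}$. We write $\theta^t(\bar e)$ for the result of then substituting $\bar e$ for the free variables. The elements of a footprint are named by the constants in

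$$N_a(P)=\{c^t : c\text{ is a constant of }\Sigma_P,\ t\le a\}.$$

**Definition 3 (Unrolling).** For a shape $u=(i,j,k)$ and a prophecy $P=(A,B)$, the set $\Gamma_u(P)$ consists of the following sentences.

- **(Run)** $\theta^0$ for $\theta\in I_P$, and $\theta^t$ for $\theta\in R_P$ and $0\le t<k$.
- **(Fair)** $\bigvee_{t=a}^{b}\mathrm{fair}_\chi^{\,t}(\bar e)$, for $(a,b)\in\{(0,i),(j,k)\}$, $\Box\chi\in A$, and $\bar e$ over $N_a(P)$.
- **(Repeat)** $\alpha^j(\bar e)\leftrightarrow\alpha^k(\bar e)$, for each atom $\alpha$ of the form $r(\bar x)$ or $c=x$ over $\Sigma_P$, and $\bar e$ over $N_i(P)$.

The goal does not occur in this definition. The prophecy occurs only in the index sets $I_P$, $R_P$, $A$, $\Sigma_P$ and $N_a(P)$, all of which grow with $A$ and $B$. Hence

$$A_1\subseteq A_2\ \text{ and }\ B_1\subseteq B_2\quad\Longrightarrow\quad\Gamma_u(A_1,B_1)\subseteq\Gamma_u(A_2,B_2).\tag{1}$$

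**Lemma 1.** *Let $P=(A,B)$ be a prophecy and $\varphi$ a closed formula with $\neg\varphi\in A$. Then $P$ proves $\varphi$ if and only if $\Gamma_u(P)\models\mathrm{FO}[\varphi]^0$ for every shape $u$.*

*Proof.* A structure for the symbols $\ell^t$, with $\ell\in\Sigma_P$ and $t\le k$, is a sequence of states $s_0,\dots,s_k$ on one domain. In it, the values of $N_a(P)$ are exactly the elements of $f_a$.

Thus (Run) together with $\neg\mathrm{FO}[\varphi]^0$ says that the sequence is a trace of $T_W(\varphi,P)$, and (Fair) says that $[0,i]$ and $[j,k]$ are fair. (Repeat) says that $s_j|_{f_i}=s_k|_{f_i}$, because a projection to $f_i$ records exactly which atoms $r(\bar d)$ and $c=d$ hold for $\bar d,d$ in $f_i$.

The models of $\Gamma_u(P)\cup\{\neg\mathrm{FO}[\varphi]^0\}$ are therefore the abstract lassos of shape $u$. ∎

### 4.4 The Cursor Example

The system of §2 has $\iota=\neg p(c)$. Its transition formula keeps $p$ and $q$ unchanged and asserts $p(c')\wedge(p(c)\to q(c'))$. Let $g=r_{\Box\neg q(c)}$ and $h=r_{\Box\neg p(c)}$. Both are nullary, and $\mathrm{FO}[\psi]=\neg g$.

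*Without prophecy.* Let $A=\mathrm{sub}(\neg\psi)$. All its formulas are closed, so no choice of $B$ adds a constant. Take the domain $\{0,1,2\}$ with $p=\{1,2\}$ and $q=\{2\}$. In state $s_t$, for $t=0,1,2$, let $c=t$ and let $g$ be true. This is a trace of $T_W(\psi,P)$, and its segments are fair because $g$ holds. The states $s_1$ and $s_2$ agree on $f_0=\{0\}$, so the trace is an abstract lasso of shape $(0,1,2)$.

*With prophecy.* Let $A$ contain both $\Box\neg q(c)$ and $\Box\neg p(c)$. We claim that $\Gamma_u(P)\models\neg g^0$ for all $u$. Suppose a model satisfies $g^0$. We omit superscripts on $p$ and $q$, which do not change.

By (Run), $q(c^t)$ fails for $t<k$ and holds for $2\le t\le k$. So $k\le2$, which leaves three cases.

- If $j=0$, then (Repeat) gives $c^k=c^0$. But $p(c^k)$ holds and $p(c^0)$ fails.
- If $u=(1,1,2)$, then (Repeat) gives $c^2=c^1$. But $q(c^2)$ holds and $q(c^1)$ fails.
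- If $u=(0,1,2)$, then (Fair) on $[0,0]$ gives $h^0$. The step sentences then give $h^1$ and $\neg p(c^1)$. But $p(c^1)$ holds.

This proves the claim, and Lemma 1 gives $T\vdash\psi$.

## 5. Closure Under First-Order Reasoning

We can now prove the main theorem of [7].

**Theorem 2 (Closure).** *Let $T$ be a transition system, and let $\varphi_1,\dots,\varphi_n$ be closed FO-LTL formulas with $T\vdash\varphi_m$ for each $m$. Then $T\vdash\psi$ for every closed FO-LTL formula $\psi$ such that $\mathrm{FO}[\varphi_1\wedge\dots\wedge\varphi_n]\models\mathrm{FO}[\psi]$.*

Since $\mathrm{FO}[\cdot]$ commutes with the Boolean connectives, the following are instances.

**Corollary 1 (Modus ponens).** *From $T\vdash\varphi$ and $T\vdash\varphi\to\psi$ it follows that $T\vdash\psi$.*

**Corollary 2 (Cut).** *From $T\vdash\varphi\to\psi$ and $T\vdash\neg\varphi\to\psi$ it follows that $T\vdash\psi$.*

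*Proof of Theorem 2.* Let $P_m=(A_m,B_m)$ prove $\varphi_m$, and put

$$P=\Bigl(\mathrm{sub}(\neg\psi)\cup\bigcup_mA_m,\ \bigcup_mB_m\Bigr).$$

For every shape $u$,

$$\Gamma_u(P)\ \supseteq\ \bigcup_m\Gamma_u(P_m)\ \models\ \bigwedge_m\mathrm{FO}[\varphi_m]^0\ \models\ \mathrm{FO}[\psi]^0 .$$

The inclusion is (1), the first entailment is Lemma 1, and the second is the hypothesis with its symbols renamed. By Lemma 1, $P$ proves $\psi$. ∎

The set $\mathrm{sub}(\neg\psi)$ is included because the transformation requires $\neg\psi\in A$. The proof in [7] takes only $\bigcup_mA_m$ and needs the same small addition.

As noted in [7], the theorem fails if $A$ may contain only subformulas of the negated goal. The cursor system confirms this. Both $\varphi\to\psi$ and $\neg\varphi\to\psi$ contain the two $\Box$-formulas used in §4.4, and their first-order representations follow from $\neg g$. By Lemma 1, each is provable under the restriction, whereas $\psi$ is not.

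## 6. Related Work

Prophecy variables go back to Abadi and Lamport [1], and the finite-state liveness-to-safety transformation to Biere, Artho and Schuppan [2]. Footprints and abstract lassos come from [6].

The closest work is [7], which introduced temporal prophecy and proved both theorems above. We take from it the choice of merged prophecy, and the underlying insight that extra prophecy can only constrain a lasso further. There the insight is verified on traces, by restricting the vocabulary. Here it is the inclusion (1). We know of no earlier proof of Theorem 2 by another route. Our comparison is with the arXiv text of [7], and we have not examined its journal version.

Describing a lasso of fixed shape by time-indexed copies of the state is the standard encoding of bounded model checking [3]. What makes it useful here is that every footprint element has a name in the unrolled vocabulary. Fairness and repetition can therefore be stated one tuple of names at a time, so that enlarging the footprint adds sentences without changing any.

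Recent work uses prophecy in other proof systems. Lotan, Elad, Padon and Shoham [5] reduce FO-LTL verification to termination by means of prophecy timers. Frenkel, McMillan, Padon and Shoham [4] use prophecy witnesses in incremental safety proofs and convert such proofs into a single inductive invariant. Their results concern proof systems other than the relation $\vdash$ studied here.

## 7. Conclusion

Under the transformation of [7], a choice of prophecy amounts to a family of first-order theories, one for each lasso shape. It proves a property when all of these theories entail the property's first-order representation. More prophecy gives larger theories, so closure under first-order reasoning, and cut in particular, is inherited from first-order logic.
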